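\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\II}{\mathit{II}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\supp}{supp}
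\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dv}{div}

\title{A classification of the functionals estimated by\\ local digital algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A local digital algorithm estimates a characteristic of an object in $\R^d$ by a weighted sum of $n\times\dots\times n$ configuration counts in a binary image. We determine which characteristics can be estimated in this way. The dimension, the lattice, the size $n$, and the dependence of the weights on the resolution are arbitrary. On $r$-regular sets, multigrid convergent local algorithms exist exactly for the linear combinations of volume and Euler characteristic. If asymptotic unbiasedness suffices, one gains precisely the mixed volumes with lattice polytopes of degrees $d-1$ and $d-2$. A continuous functional of convex bodies can be estimated on smooth bodies of positive curvature if and only if it is a linear combination of mixed volumes with lattice polytopes, of any degrees. On polytopes only the degrees $d$ and $d-1$ remain.
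\end{abstract}

\section{Introduction and main results}

The aim of this paper is to find out what local algorithms for binary images are able to measure. An object $X\subseteq\R^d$, $d\geq 2$, is observed through the points of a lattice that it contains. A window of $n\times\dots\times n$ lattice points is moved across the image, and the occurrences of each black-and-white pattern are counted. A local algorithm returns a weighted sum of these counts. Such algorithms run in linear time and are standard tools for estimating the intrinsic volumes $V_q$, among them the volume $V_d$ and the Euler characteristic $V_0$.

An algorithm is multigrid convergent if its output tends to the true value as the lattice is refined. It is asymptotically unbiased if the same holds for its mean under a random translation of the lattice. Earlier work has fixed a functional and asked whether some local algorithm meets one of these criteria. We describe all functionals for which the answer is yes.

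\subsection{Known results}

Counting lattice points estimates the volume. The Euler characteristic of an $r$-regular set can be computed locally in two and three dimensions, see \cite{pavlidis,SLS} and the discussion in \cite{svane}. For excursion sets of random fields, lattice approximations of $V_0$ are treated in \cite{adler}.

Most other results are negative. Tajine and Daurat \cite{tajine} treated length in the plane, Ziegel and Kiderlen \cite{ziegel} surface area in space with $n=2$, and Kampf \cite{kampf} the cases $q\leq d-2$ with $n=2$ on unions of polytopes. Svane \cite{svane} proved for every $n$ that no $V_q$ with $q<d$ has an asymptotically unbiased local algorithm on convex polytopes. On $r$-regular sets she obtained the same conclusion for homogeneous weights when $q=d-1$ or $q=d-2>0$. Her proof rests on first and second order expansions of the mean counts \cite{rataj,svane2}, which do not reach smaller $q$. She suggested that $V_0$ is the only exception with $q<d$ on this class. Algorithms that are not local can estimate all intrinsic volumes and Minkowski tensors \cite{HKS}.

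Less is known about what local algorithms do converge to. For surface area estimators with homogeneous weights the limit is given by Kiderlen and Rataj \cite{rataj}. Kampf \cite{kampf2} regards this limit as a geometric quantity in its own right, and he expects that the local estimators of the other intrinsic volumes also estimate new geometric quantities.

\subsection{Main results of the paper}

Fix a lattice $\La\subseteq\R^d$. A lattice polytope is the convex hull of a non-empty finite subset of $\La$. Let $\K^d$ be the space of non-empty compact convex sets with the Hausdorff metric, and let $h_K$ denote the support function of $K$. For $K,P\in\K^d$ and $t\geq0$ write
\begin{equation}\label{mixed}
V_d(K+tP)=\sum_{j=0}^d t^jM_j(K,P).
\end{equation}
Thus $M_j(K,P)=\binom dj V(K[d-j],P[j])$ is a mixed volume, homogeneous of degree $d-j$ in $K$. Put
\[
\A_q=\operatorname{span}\{M_{d-q}(\cdot,P)\mid P\text{ a lattice polytope}\},\qquad \A=\A_0\oplus\dots\oplus\A_d .
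\]

A compact set $X$ is $r$-regular if every boundary point lies on two balls of radius $r$, one contained in $X$ and one with interior disjoint from $X$. Let $\Reg^d$ consist of the sets that are $r$-regular for some $r>0$. The outer unit normal $\nu$ of $X\in\Reg^d$ is Lipschitz, so the second fundamental form $\II(s)=\langle d\nu(s^\top),s^\top\rangle$ exists almost everywhere. Here $s^\top$ is the tangential part of $s\in\R^d$. For a polytope $P$ define
\begin{equation}\label{M12}
\begin{split}
M_1(X,P)&=\int_{\partial X}h_P(\nu)\,d\Ha^{d-1},\\
M_2(X,P)&=\frac12\int_{\partial X}\big(h_P(\nu)^2\tr\II-\II(s_P(\nu))\big)\,d\Ha^{d-1},
\end{split}
\end{equation}
where $s_P(\nu)$ is any point of $P$ maximizing $\langle\cdot,\nu\rangle$. Section \ref{expansion} shows that this choice is immaterial, and that \eqref{M12} agrees with \eqref{mixed} on smooth bodies of positive curvature.

Our first theorem makes no assumption on the functional. The precise definitions of the algorithms and criteria are in Section \ref{defs}.

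\begin{theorem}\label{mainreg}
Let $\Phi:\Reg^d\to\R$ be any function.
\begin{itemize}
\item[(i)] $\Phi$ has a multigrid convergent local algorithm if and only if it is a linear combination of $V_0$ and $V_d$.
\item[(ii)] $\Phi$ has an asymptotically unbiased local algorithm if and only if it is a linear combination of $V_0$, $V_d$, and functionals $M_1(\cdot,P)$ and $M_2(\cdot,P)$ with lattice polytopes $P$.
\end{itemize}
Part (i) also holds on the class of compact $C^\infty$ domains, and part (ii) on the class of compact $C^2$ domains.
\end{theorem}

In particular, for $1\leq q\leq d-3$, the range left open in \cite{svane}, no non-zero functional that is homogeneous of degree $q$ can be estimated on $\Reg^d$.

All degrees become available on the class $\K^d_+$ of convex bodies with $C^\infty$ boundary and positive curvature.

\begin{theorem}\label{mainsmooth}
For a continuous function $\Phi:\K^d\to\R$ the following are equivalent:
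\begin{itemize}
\item[(i)] $\Phi$ has an asymptotically unbiased local algorithm on $\K^d_+$.
\item[(ii)] $\Phi$ has a uniformly multigrid convergent local algorithm on $\K^d_+$.
\item[(iii)] $\Phi\in\A$.
\end{itemize}
\end{theorem}

This identifies the quantities that Kampf expected, as far as they are continuous. By Alesker's theorem on the density of mixed volumes \cite{alesker}, they are dense in the space of continuous translation invariant valuations.

On the class $\mathcal P^d$ of convex polytopes with non-empty interior, only the two top degrees survive.

\begin{theorem}\label{mainpol}
A continuous function $\Phi:\K^d\to\R$ has an asymptotically unbiased local algorithm on $\mathcal P^d$ if and only if $\Phi\in\A_{d-1}\oplus\A_d$.
\end{theorem}

The classification answers Svane's question in a stronger form. Let $S_q(K,\cdot)$ denote the $q$th area measure \cite{schneider}.

\begin{corollary}\label{cor}
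\begin{itemize}
\item[(i)] Let $1\leq q\leq d-1$ and $p\in C^\infty(S^{d-1})$. Unless it vanishes identically, $K\mapsto\int p\,dS_q(K,\cdot)$ has no asymptotically unbiased local algorithm on $\K^d_+$. This applies to $V_q$ and to the components of the translation invariant Minkowski tensors $\int u^{\otimes s}\,S_q(K,du)$.
\item[(ii)] A rotation invariant function on $\Reg^d$ has an asymptotically unbiased local algorithm if and only if it is a linear combination of $V_0$ and $V_d$.
\end{itemize}
\end{corollary}

The first two theorems start from one observation. Near a boundary point with normal $u$, a pattern of black points matters only through its face in direction $u$. In Section \ref{regular} we show that weights whose faces cancel in every direction measure only the Euler characteristic. Sets with many small dents then limit the growth of all other weights, so that a second order expansion suffices. In Section \ref{smooth} the same observation makes the limit of an algorithm invariant under certain volume preserving flows. These invariances yield the Minkowski relations, and a theorem of McMullen turns their solutions into mixed volumes. Polytopes are treated in Section \ref{polytopes}.

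\section{Local digital algorithms}

\subsection{Definitions and convergence criteria}\label{defs}

Let $\xi_1,\dots,\xi_d$ be a basis of $\La$. After rescaling, the unit cell has volume one. Put $\La_c=\La+c$. The image of $X$ at lattice distance $a>0$ is $X\cap a\La_c$. For $n\geq2$, let $C_n$ be the window $\{\sum_i\lambda_i\xi_i\mid\lambda_i\in\{0,\dots,n-1\}\}$ and let $\rho_n$ be its diameter. We write $B(r)$ for the closed ball of radius $r$ about the origin.

\begin{definition}
A local algorithm is an estimator of the form
\[
\hat V^{a\La_c}(X)=\sum_{\emptyset\neq S\subseteq C_n}w_S(a)\,\#\{x\in a\La_c\mid X\cap(x+aC_n)=x+aS\}
\]
for some $n$ and arbitrary functions $w_S:(0,\infty)\to\R$. Let $\Phi$ be a function on a class of compact sets. The algorithm is
\begin{itemize}
\item \emph{multigrid convergent} if $\hat V^{a\La}(X)\to\Phi(X)$,
\item \emph{uniformly multigrid convergent} if $\sup_c|\hat V^{a\La_c}(X)-\Phi(X)|\to0$,
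\item \emph{asymptotically unbiased} if $\E\hat V^{a\La_c}(X)\to\Phi(X)$, with $c$ uniform in the unit cell,
\end{itemize}
in each case as $a\to0$, for every $X$ in the class.
\end{definition}

These are the definitions used for intrinsic volumes in \cite{svane}, except that we require no rotation or reflection symmetry of the weights.

It is convenient to count black patterns only. Let $\W$ be the real vector space whose basis consists of the translation classes $[S]$ of non-empty finite sets $S\subseteq\La$. Let $\W_n$ be the finite dimensional subspace spanned by the subsets of $C_n$, and write $[0]$ for the class of a point. Define, linearly in the first argument,
\[
N([S];X\cap a\La_c)=\#\{x\in a\La_c\mid x+aS\subseteq X\},\qquad G_a([S];X)=V_d(\{x\mid x+aS\subseteq X\}).
\]
By inclusion and exclusion, a local algorithm is the same as a function $b:(0,\infty)\to\W_n$, with
\[
\hat V^{a\La_c}(X)=a^dN(b(a);X\cap a\La_c),\qquad \E\hat V^{a\La_c}(X)=G_a(b(a);X).
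\]
We shall use the elementary fact that a finite dimensional space of real functions on a set is closed under pointwise limits.

\subsection{Faces of configurations}

For $u\neq0$ and a compact set $S$, let $S^u$ be the set of points of $S$ maximizing $\langle\cdot,u\rangle$. Define a linear map $\partial_u:\W_n\to\W_n$ by $\partial_u[S]=[S^u]$, and put
\[
\Nu_n=\bigcap_{u\neq0}\ker\partial_u .
\]
The hyperplanes $z^\perp$ with $0\neq z\in C_n-C_n$ are called \emph{walls}. The set
\[
O_u=\{v\mid\langle z,v\rangle>0\text{ for all }z\in C_n-C_n\text{ with }\langle z,u\rangle>0\}
\]
is an open cone containing $u$. Away from the walls $S^u$ is a single point, a fact used in \cite{svane,kampf2}. We need the following exact statement, which also holds on the walls.

\begin{lemma}\label{local}
Let $X,X'$ be compact $C^1$ domains that agree outside a compact set $A$. Suppose that their outer normals lie in $O_u$ at all boundary points within distance $a\rho_n$ of $A$. Then, for all $x\in\R^d$ and $\emptyset\neq S\subseteq C_n$,
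\[
\one_{\{x+aS\subseteq X'\}}-\one_{\{x+aS\subseteq X\}}=\one_{\{x+aS^u\subseteq X'\}}-\one_{\{x+aS^u\subseteq X\}}.
\]
Hence $b\in\W_n$ may be replaced by $\partial_ub$ in the differences $N(b;X'\cap a\La_c)-N(b;X\cap a\La_c)$ and $G_a(b;X')-G_a(b;X)$.
\end{lemma}

\begin{proof}
Both sides vanish if $x+aS$ misses $A$. Otherwise its convex hull is within distance $a\rho_n$ of $A$. Let $s^*\in S^u$ and $s\in S\setminus S^u$. Wherever the segment from $x+as^*$ to $x+as$ meets $\partial X$, it points strictly inwards, since $\langle s^*-s,\nu\rangle>0$. So it cannot leave $X$. Thus $x+aS^u\subseteq X$ implies $x+aS\subseteq X$, and likewise for $X'$.
\end{proof}

\section{Local estimators on the class of $r$-regular sets}\label{regular}

\subsection{Second order asymptotics}\label{expansion}

Let $X\in\Reg^d$. For fixed $z$, the Lipschitz function $\langle\nu,z\rangle$ on $\partial X$ has gradient $d\nu(z^\top)$, and this vanishes almost everywhere on its zero set. Apply this to the differences of vertices of $P$. It follows that $\II$ is constant on the face $P^\nu$ at almost every boundary point. Hence \eqref{M12} is well defined.

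The next lemma is the version for erosions of the expansions in \cite{rataj,svane2}.

\begin{lemma}\label{second}
For $X\in\Reg^d$ and $P=\conv S$,
\[
G_a([S];X)=V_d(X)-aM_1(X,P)+a^2M_2(X,P)+o(a^2).
\]
\end{lemma}

\begin{proof}
We recall the following from \cite[Section 4]{svane2}. For small $a$, $y\in\partial X$ and $|t|\leq r/2$, the point $y+t\nu(y)+as$ lies in $X$ if and only if $t\leq t_s(y,a)$. Here $a^{-2}(t_s+a\langle s,\nu\rangle)$ is uniformly bounded and tends to $-\frac12\II(s)$ wherever $\nu$ is differentiable.

Put $\tau=\min_{s\in S}t_s$. Then $a^{-2}(\tau+ah_P(\nu))$ is bounded and tends almost everywhere to $-\frac12\II(s_P(\nu))$. The normal coordinates $(y,t)$ have Jacobian $1+t\tr\II+O(t^2)$, so
\[
G_a([S];X)-V_d(X)=\int_{\partial X}\big(\tau+\tfrac12\tau^2\tr\II\big)\,d\Ha^{d-1}+O(a^3).
\]
The claim follows by dominated convergence.
\end{proof}

Consequently
\begin{equation}\label{est12}
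b(a)=a^{-1}([0]-[S])\qquad\text{and}\qquad b(a)=\tfrac12a^{-2}([2S]-2[S]+[0])
\end{equation}
are asymptotically unbiased for $M_1(\cdot,P)$ and $M_2(\cdot,P)$, respectively. Here $2S=\{2s\mid s\in S\}$.

\begin{remark}
Definitions \eqref{mixed} and \eqref{M12} agree for $K\in\K^d_+$. To see this, let $L\in\K^d_+$ and put $s=\nabla h_L\circ\nu$ on $\partial K$. Then $y\mapsto y+ts(y)$ parametrizes $\partial(K+tL)$, and
\[
\frac{d}{dt}V_d(K+tL)=\int_{\partial K}h_L(\nu)\big(1+t\dv s+O(t^2)\big)\,d\Ha^{d-1}.
\]
We have $\dv s=\dv s^\top+h_L(\nu)\tr\II$, and $h_L(\nu)$ has gradient $d\nu(s^\top)$. Integration by parts gives \eqref{M12} with $L$ in place of $P$. Now let $L\to P$.
\end{remark}

\subsection{The Euler characteristic}

We next show that the elements of $\Nu_n$ measure only the Euler characteristic. Minsky and Papert \cite{minsky} proved a result in this spirit for planar images, and Levitt \cite{levitt} one for simplicial complexes.

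\begin{proposition}\label{topo}
Let $b\in\Nu_n$ and $X\in\Reg^d$. There is an $a_0>0$ such that, for all $a<a_0$ and all $c$,
\[
N(b;X\cap a\La_c)=V_0(X)\,N(b;B(1)\cap a\La_c).
\]
\end{proposition}

\begin{proof}
Identify two functions of $(a,c)$ if they agree on $(0,a_0)\times\R^d$ for some $a_0>0$. Call $f\in C^1(\R^d)$ a defining function if it tends to $\infty$ at infinity and $\nabla f\neq0$ on $\{f=0\}$. Let $I(f)$ be the class of $(a,c)\mapsto N(b;\{f\leq0\}\cap a\La_c)$.

\emph{Step 1: $I(f+g)=I(f)$ when $\|g\|_{C^1}$ is small.} Cover $\{f=0\}$ by open balls $U_1,\dots,U_k$, centered at points $x_i$ of this set, such that $\nabla f\in O_{\nabla f(x_i)}$ on $\overline{U_i}$. Choose a smooth partition of unity $\psi_0,\dots,\psi_k$ with $\psi_0=0$ near $\{f=0\}$ and $\supp\psi_i\subseteq U_i$ for $i\geq1$. For small $g$, the functions $f_i=f+(\psi_0+\dots+\psi_i)g$ are defining functions whose gradients satisfy the same inclusions. Moreover $f_0$ defines the same set as $f$. Lemma \ref{local} gives $I(f_i)=I(f_{i-1})$, because $b\in\Nu_n$.

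It follows that $I$ is constant along $C^1$-continuous paths of defining functions. In particular it is invariant under compactly supported isotopies. We may therefore assume that $X=\{f\leq0\}$ for a smooth Morse function $f$ with distinct critical values. The function $t\mapsto I(f-t)$ vanishes for $t<\min f$ and is constant between critical values.

\emph{Step 2: the jump at a critical value depends only on the index $k$.} Let the critical value be $t_0$, and put $Q_k(x)=-\sum_{i\leq k}x_i^2+\sum_{i>k}x_i^2$. A Morse chart can be chosen orientation preserving. After an isotopy we may thus assume that $f=t_0+Q_k$ on a ball $B(2\delta)$. Fix a smooth $\psi:\R^d\to[0,1]$ supported in $B(1)$ and equal to $1$ on $B(1/2)$. Consider
\[
F_s(x)=f(x)-t_0+\eps-2\eps\big((1-s)\psi(x/\delta)+s\big),\qquad 0\leq s\leq1.
\]
For small $\eps>0$ these are defining functions. Indeed $F_s=Q_k-\eps$ on $B(\delta/2)$, while $|\nabla f|$ is bounded below, uniformly in small $\eps$, on the rest of $\{|f-t_0|\leq\eps\}$. Since $F_1=f-t_0-\eps$, the jump equals $I(F_0)-I(f-t_0+\eps)$. The two sets involved agree outside $B(\delta)$, and inside $B(2\delta)$ they are determined by $k,\delta,\eps$. Hence so is the difference of their counts for small $a$. Any two critical points of index $k$, of any two functions, admit a common choice of $\delta$ and $\eps$. They therefore have the same jump $J_k$.

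\emph{Step 3: the value of the jumps.} The function $|x|^2-1$ shows that $J_0$ is the class belonging to $B(1)$. For $0\leq k<d$, this function can be modified in the interior of $B(1)$, staying negative there, so as to create exactly two more critical points, of indices $k$ and $k+1$ and with different values \cite[Lemma 8.2]{milnor}. Thus $J_k+J_{k+1}=0$. If $f$ has $m_k$ critical points of index $k$ in $X$, then $I(f)=\sum_k(-1)^km_kJ_0=V_0(X)J_0$.
\end{proof}

As a by-product, the usual cubical formula is exact in every dimension. For $J\subseteq\{1,\dots,d\}$ let $S_J=\sum_{i\in J}\{0,\xi_i\}$, with $S_\emptyset=\{0\}$, and put $b_\chi=\sum_J(-1)^{|J|}[S_J]$.

\begin{corollary}\label{euler}
For $X\in\Reg^d$ and all small $a$, we have $N(b_\chi;X\cap a\La_c)=V_0(X)$ for every $c$.
\end{corollary}

\begin{proof}
If $\langle\xi_i,u\rangle\neq0$ and $i\notin J$, then $S_{J\cup\{i\}}^u$ is a translate of $S_J^u$. Hence $b_\chi\in\Nu_2$. By Proposition \ref{topo} it suffices to treat the ellipsoid $\sum t_i^2\leq1$, where the $t_i$ are coordinates in the basis $\xi_1,\dots,\xi_d$.

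The count is a signed sum over the boxes $Y_1\times\dots\times Y_d$ with $\sum_i\max_{Y_i}t_i^2\leq1$. Each $Y_i$ is a point, or a pair of consecutive points, of an arithmetic progression. In the $i$th progression fix a point $p_i$ closest to $0$. Match every other point with the pair consisting of itself and its neighbor in the direction of $p_i$. This preserves $\max t_i^2$ and reverses the sign. All terms therefore cancel except the point $(p_1,\dots,p_d)$, which contributes $1$ for small $a$.
\end{proof}

\subsection{Growth of the weights}

The map $\partial_u$ depends only on the signs of $\langle z,u\rangle$ for $z\in C_n-C_n$. So in the definition of $\Nu_n$ it is enough to use unit vectors $u$ for which $H=u^\perp$ is spanned by lattice vectors. For such $u$, write $\partial_ub=\sum_T\beta_T[T]$ with $T\subseteq\La\cap H$. For a non-empty finite set $R\subseteq\La\cap H$, define
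\[
\Lambda_{u,R}(b)=\sum_T\beta_T\,\#(R-T).
\]

\begin{lemma}\label{forms}
$\Nu_n$ is the common kernel of the linear forms $\Lambda_{u,R}$ on $\W_n$.
\end{lemma}

\begin{proof}
Suppose that $\partial_ub\neq0$. By inclusion and exclusion,
\[
\#(R-T)=\sum_{\emptyset\neq T'\subseteq T}(-1)^{\#T'+1}\,\#\{y\mid y+T'\subseteq R\}.
\]
The linear map $[T]\mapsto\sum_{T'}(-1)^{\#T'+1}[T']$ is triangular with respect to cardinality, with diagonal entries $\pm1$. It thus sends $\partial_ub$ to a non-zero element. Let $[R]$ be a class of least cardinality occurring in this element. Then $\Lambda_{u,R}(b)$ is its coefficient, which is non-zero.
\end{proof}

\begin{proposition}\label{growth}
Let $b:(0,\infty)\to\W_n$ be a local algorithm, and put $\Lambda(a)=\Lambda_{u,R}(b(a))$.
\begin{itemize}
\item[(i)] If $\hat V^{a\La}(X)$ converges for every compact $C^\infty$ domain, then $\Lambda(a)=o(a^{-1})$.
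\item[(ii)] If $\E\hat V^{a\La_c}(X)$ is bounded as $a\to0$ for every compact $C^2$ domain, then $\Lambda(a)=O(a^{-2})$.
\end{itemize}
\end{proposition}

\begin{proof}
Both parts use the classical gliding hump method. Let $X_0$ be a compact $C^\infty$ domain that agrees with $\{\langle x,u\rangle\leq0\}$ on $B(3)$, and let $U$ be the open unit ball of $H$. Consider functions $f\geq0$ on $H$ that vanish outside $U$ and satisfy $\|f\|_{C^1}\leq\eta$. Put
\[
X_f=X_0\setminus\{y-tu\mid y\in U,\ 0\leq t<f(y)\}.
\]
If $\eta\leq1/2$ is small enough, the normals of these sets in $B(3)$ lie in $O_u$. From now on let $a\leq\min(1,1/(2\rho_n))$. Lemma \ref{local}, with $A=B(2)$, allows us to replace $b(a)$ by $\partial_ub(a)$ when comparing $X_f$ with $X_0$. For a translate $T\subseteq\La\cap H$ of some $S^u$, the set $x+aT$ is contained in $X_0$ but not in $X_f$ exactly when
\begin{equation}\label{dent}
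x=y-tu\quad\text{with}\quad y\in H,\quad 0\leq t<\max_{s\in T}f(y+as).
\end{equation}
In particular, for fixed $a$, the mean $G_a(b(a);X_f)$ is continuous in $f$ for the supremum norm.

Fix $\delta>0$ smaller than half the minimal distance in $\La$ and smaller than the distance between the lattice layers parallel to $H$. A \emph{cluster} at lattice distance $a$ is a function
\[
f'(y)=\sum_{z\in R}g(y-y_0-az),\qquad y_0\in a(\La\cap H),
\]
where $g$ is smooth and supported in $B(\delta a)$, with $0\leq g\leq\delta a$ and $g(0)>0$. Then
\[
\max_{s\in T}f'(y+as)=\sum_{z\in R-T}g(y-y_0-az).
\]
Suppose that the supports of $f$ and $f'$ are more than $a\rho_n$ apart. By \eqref{dent}, passing from $X_f$ to $X_{f+f'}$
\begin{equation}\label{change}
\text{changes }\hat V^{a\La}\text{ by }-a^d\Lambda(a),\qquad\text{and changes }\E\hat V^{a\La_c}\text{ by }-\Lambda(a)\int_Hg .
\end{equation}
There is a $\kappa>0$ with the following property. For small $a$, an open Jordan measurable set $U'\subseteq U$ has room for at least $\kappa\Ha^{d-1}(U')a^{1-d}$ clusters that are more than $a\rho_n$ away from each other and from $H\setminus U'$.

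In both parts we construct sums of clusters $f_j$ inductively. We write $F_j=f_1+\dots+f_j$, with $F_0=0$, and $f=\sum_jf_j$.

(i) Suppose that $a|\Lambda(a)|\geq\theta>0$ for arbitrarily small $a$, and put $\theta'=\frac12\kappa\theta\Ha^{d-1}(U)$. We choose lattice distances $a_1'>a_1>a_2'>a_2>\cdots$ tending to zero. We keep the support of $F_j$ inside a finite union $Z_j$ of closed balls covering less than half of $U$.

Given $F_{j-1}$, take $a_j'$ so small that $\hat V^{a\La}(X_{F_{j-1}})$ varies by less than $\theta'/2$ for $a\leq a_j'$. Only finitely many points of $B(2)$ belong to one of the lattices $a_1'\La,a_1\La,\dots,a_j'\La$. Remove their projections onto $H$, and the set $Z_{j-1}$, from $U$. Choose a small $a_j$ with $a_j|\Lambda(a_j)|\geq\theta$, and fill the remaining set with clusters at lattice distance $a_j$. Let $f_j$ be their sum. Here $g$ is taken so narrow that the condition on $Z_j$ can be met, and then so low that $\|f_j\|_{C^j}\leq2^{-j}\eta$.

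The set $X_f$ is a $C^\infty$ domain. Its image on $a_j'\La$ is that of $X_{F_{j-1}}$, and its image on $a_j\La$ is that of $X_{F_j}$. By \eqref{change} the two estimates differ by at least $\theta'/2$ for every $j$. This contradicts convergence.

(ii) Suppose that $\limsup_{a\to0}a^2|\Lambda(a)|=\infty$. Choose disjoint open balls $U_j\subseteq U$. Fix a smooth $g_0\geq0$ supported in $B(\delta)$, with $g_0(0)>0$ and integral one. Fix $\eps_j>0$ with $\sum_j\eps_j\|g_0\|_{C^2}\leq\eta$. Let $f_j$ be the sum of clusters filling $U_j$ at a small lattice distance $a_j$, with
\[
g(y)=\eps_ja_j^2g_0(y/a_j).
\]
Then $\|f_j\|_{C^2}\leq\eps_j\|g_0\|_{C^2}$, so $X_f$ is a $C^2$ domain. By \eqref{change}, adding $f_j$ to $F_{j-1}$ changes the mean at lattice distance $a_j$ by at least $\kappa\Ha^{d-1}(U_j)\eps_ja_j^2|\Lambda(a_j)|$ in absolute value. The means for $X_{F_{j-1}}$ are bounded as $a\to0$. So we can choose $a_j<1/j$ with
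\[
|G_{a_j}(b(a_j);X_{F_j})|\geq j.
\]
Since $\|f_j\|_\infty=O(a_j^2)$, we can also arrange that adding $f_j$ changes the means at $a_1,\dots,a_{j-1}$ by less than $2^{-j}$. Then $|G_{a_j}(b(a_j);X_f)|\geq j-1$ for all $j$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{mainreg}]
The required algorithms are given by counting points, Corollary \ref{euler}, and \eqref{est12}. Conversely, let $b:(0,\infty)\to\W_n$ be an algorithm for $\Phi$. Write $b=b'+b''$, with $b'(a)\in\Nu_n$ and $b''(a)$ in a fixed complement of $\Nu_n$. Apply Proposition \ref{topo} to a basis of $\Nu_n$. For each $X$ and small $a$, the contribution of $b'(a)$ to the estimator, and to its mean, is $V_0(X)$ times a number independent of $X$. By Lemma \ref{forms}, finitely many of the forms $\Lambda_{u,R}(b(a))$ bound the norm of $b''(a)$.

(ii) Proposition \ref{growth} gives $b''(a)=O(a^{-2})$. Write $b''(a)=\sum_Sb_S''(a)[S]$, with one $S$ from each class. By Lemma \ref{second},
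\[
\E\hat V^{a\La_c}(X)=\gamma(a)V_0(X)+\sum_Sb''_S(a)\big(V_d(X)-aM_1(X,\conv S)+a^2M_2(X,\conv S)\big)+o(1).
\]
So $\Phi$ is a pointwise limit of functions in a finite dimensional space spanned by functionals of the stated form. Hence it belongs to that space.

(i) Now $b''(a)=o(a^{-1})$. The counts of $[S]$ and $[0]$ differ by $O(a^{1-d})$, since only lattice points within distance $O(a)$ of $\partial X$ contribute to the difference. Therefore
\[
\hat V^{a\La}(X)=\gamma(a)V_0(X)+\alpha(a)\big(V_d(X)+o(1)\big)+o(1),
\]
with $\gamma(a)$ and $\alpha(a)$ independent of $X$. Comparing two balls of different radii shows that $\alpha(a)$ converges. Then $\gamma(a)$ converges too, and the claim follows.

Only $C^\infty$ domains were used as test sets for (i), and only $C^2$ domains for (ii).
\end{proof}

\section{Local estimators on the class of smooth convex bodies}\label{smooth}

\subsection{Estimators for mixed volumes}

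We first prove the implication (iii)$\Rightarrow$(ii) of Theorem \ref{mainsmooth}. The idea is to detect whether a large simplex hits $K$ by a digital Euler characteristic, which is a sum of counts of small patterns.

\begin{proposition}\label{construct}
For every lattice polytope $P$ and $0\leq j\leq d$ there is a $b_j\in\W$ such that, for every $K\in\K^d_+$,
\[
a^{d-j}N(b_j;K\cap a\La_c)=M_j(K,P)+O(a)\qquad\text{uniformly in }c.
\]
\end{proposition}

\begin{proof}
The map $P\mapsto V_d(K+tP)$ satisfies inclusion and exclusion, and $P$ has a triangulation by lattice simplices. So we may assume that $P=-\Delta$ for a lattice simplex $\Delta$ of dimension $m$. The case $m=0$ is point counting. For $m\geq1$, after a translation, $\Delta=\{1\geq t_1\geq\dots\geq t_m\geq0\}$ in coordinates with respect to $m$ independent lattice vectors.

\emph{Step 1: the weights.} The hyperplanes $t_i\in\Z$ and $t_i-t_l\in\Z$ define the periodic Freudenthal triangulation of $\lin\Delta$. It restricts to a triangulation $\mathcal T_k$ of $k\Delta$ for each integer $k\geq1$. Identify simplices with their vertex sets and put
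\[
b^{(k)}=\sum_{\tau\in\mathcal T_k}(-1)^{\dim\tau}[\tau].
\]
Up to integer translations there are finitely many simplices $\tau$. Let $\ell_i=t_i-t_{i+1}$, with $t_{m+1}=0$. An integer vector $z$ satisfies $z+\tau\subseteq k\Delta$ exactly when $\ell_i(z)\geq-\min_\tau\ell_i$ for all $i$ and $\sum_i\ell_i(z)\leq k-\max_\tau t_1$. For large $k$ the number of such $z$ is $\binom{k-e+m}{m}$, with $e$ depending only on $\tau$. Hence there are $b_0,\dots,b_m\in\W$ with
\begin{equation}\label{ehrhart}
b^{(k)}=\sum_{j=0}^mk^jb_j\qquad\text{for all large }k.
\end{equation}
For $j>m$ we have $M_j(K,P)=0$ and take $b_j=0$. Note that
\[
N(b^{(k)};K\cap a\La_c)=\sum_{x\in a\La_c}\chi(x),
\]
where $\chi(x)$ is the Euler characteristic of the subcomplex of $x+a\mathcal T_k$ spanned by the vertices in $K$.

\emph{Step 2: the value of $\chi(x)$.} Write $K=\{f\leq0\}$, where $f+1$ is the square of the gauge function of $K$ about an interior point. There are $\lambda,\lambda'>0$ with
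\begin{equation}\label{strong}
\lambda|y'-y|^2\leq f(y')-f(y)-\langle\nabla f(y),y'-y\rangle\leq\lambda'|y'-y|^2\qquad\text{for all }y,y'.
\end{equation}
Perturb the values of $f$ at the vertices of $x+a\mathcal T_k$ by at most $a^2$ to distinct values $\tilde f$, keeping $\tilde f(v)\leq0$ exactly for $v\in K$. Following Banchoff \cite{banchoff}, let $i(v)$ be the sum of $(-1)^{\dim\tau}$ over the simplices whose highest vertex is $v$. Then
\[
\chi(x)=\sum_{v\in K}i(v),\qquad\sum_vi(v)=1.
\]
Also, $1-i(v)$ is the Euler characteristic of the lower link of $v$, that is, of the subcomplex of its link spanned by the lower vertices.

Let $p$ minimize $f$ on $x+ak\Delta$. We claim that $i(v)=0$ unless $|v-p|=O(a)$. Here and below, the constants depend only on $K$ and $\Delta$.

The simplices at $v$ subdivide the tangent cone $Z$ of $x+ak\Delta$ at $v$. Let $g:Z\to\R$ be linear on each piece, with $g(v'-v)=\tilde f(v')-\tilde f(v)$ for the neighbors $v'$ of $v$. Only finitely many shapes of simplices occur and $Z$ is convex. So by \eqref{strong}, $g-\langle\nabla f(v),\cdot\rangle$ has Lipschitz constant at most $Ca$. The vector $z=p-v$ lies in $Z$, and \eqref{strong} gives $\langle\nabla f(v),z\rangle\leq-\lambda|z|^2$. If $|z|>Ca/\lambda$, there is thus a $\theta>0$ with
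\[
g(y+tz)\leq g(y)-\theta t\qquad\text{for }y\in Z,\ t\geq0.
\]
This makes $\Omega=\{g<0\}$ contractible. Indeed, let $r(y)$ be a large constant times $1+|y|$. The homotopies $y+tr(y)z$ and then $(1-t)y+r(y)z$, for $0\leq t\leq1$, move $\Omega$ within itself into the open ray through $z$. Now $\Omega$ is the open cone over the negative part of the link, which deformation retracts onto the lower link. So the lower link is contractible and $i(v)=0$, as claimed.

Only boundedly many vertices have a non-zero index, so $\chi(x)$ is bounded. It vanishes for $x\notin K+akP$. It equals $1$ if $f(p)\leq-C'a$ for a suitable $C'$, because all vertices of non-zero index then lie in $K$. This condition says that $x\in K_a+akP$, where $K_a=\{f\leq-C'a\}$ is a homothetic copy of $K$ with ratio $1-O(a)$.

\emph{Step 3: comparison of coefficients.} Count the lattice points in the convex bodies $K_a+akP$ and $K+akP$. Uniformly in $c$ and in $k\leq(m+1)/a$, we get
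\[
a^dN(b^{(k)};K\cap a\La_c)=V_d(K+akP)+O(a).
\]
By \eqref{ehrhart} and \eqref{mixed}, the polynomial
\[
\sum_{j=0}^mt^j\big(a^{d-j}N(b_j;K\cap a\La_c)-M_j(K,P)\big)
\]
is $O(a)$ at the points $t=ia\lfloor1/a\rfloor$, $i=1,\dots,m+1$. These tend to distinct limits, so all its coefficients are $O(a)$.
\end{proof}

\subsection{Fans and first variations}

By a \emph{fan} we mean the normal fan $\Sigma$ of a $d$-dimensional lattice polytope. It is \emph{$n$-adapted} if the polytope is simple and each cone lies in a closed halfspace of every wall. Every fan has an $n$-adapted refinement: add the segments $[0,z]$, $z\in C_n-C_n$, to the polytope, move the facets by small generic rational amounts, and dilate.

Let $\Sigma_q$ be the union of the cones of dimension at most $q$. For a cone $\sigma$, let $\sigma^\circ$ be its relative interior. Its open star $\st\sigma$ is the union of the relative interiors of the cones containing it. If $\dim\sigma=q$, then $\st\sigma\cap\Sigma_q=\sigma^\circ$. When speaking of functions on $S^{d-1}$, we intersect all these sets with the sphere. For an $n$-adapted fan, a cone $\sigma\neq\{0\}$, $u\in\sigma^\circ$ and $S\subseteq C_n$, we have
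\begin{equation}\label{adapted}
\st\sigma\subseteq O_u,\qquad S^u-S^u\subseteq\sigma^\perp .
\end{equation}
Both hold because a linear function of constant sign on a cone vanishes either everywhere or nowhere on its relative interior.

The support functions of bodies in $\K^d_+$ form a convex cone in $C^\infty(S^{d-1})$ that is open in the $C^2$ norm. We identify $K$ with $h_K$ and write $\Phi'(K;\phi)=\frac{d}{dt}\Phi(h_K+t\phi)|_{t=0}$ for smooth $\phi$. Let $x_K(u)$ be the boundary point with normal $u$, and let $K|E$ denote orthogonal projection onto $E$. For $E=\lin\sigma$, let $S_\sigma(K)$ be the surface area measure of $K|E$ within $E$, restricted to $\sigma^\circ$. It has a smooth positive density, determined locally by $h_K|_E$. For a ray it is a unit point mass.

\begin{lemma}\label{variation}
Let $\Sigma$ refine the normal fan of a polytope $P$, and let $P^\sigma=P^u$ for $u\in\sigma^\circ$. For $1\leq q\leq d$, the functional $\Psi=M_{d-q}(\cdot,P)$ satisfies
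\[
\Psi'(K;\phi)=\sum_{\dim\sigma=q}V_{d-q}(P^\sigma)\int\phi\,dS_\sigma(K),\qquad K\in\K^d_+ .
\]
\end{lemma}

\begin{proof}
The derivative of $V_d(K+tP)$ in direction $\phi$ is $\int\phi\,dS_{d-1}(K+tP,\cdot)$. The boundary points of $K+tP$ with a normal in a Borel set $\omega\subseteq\sigma^\circ$ form the set $\bigcup_{u\in\omega}(x_K(u)+tP^\sigma)$. It lies in the cylinder $\partial(K|E)+E^\perp$, where $E=\lin\sigma$, and its non-empty fibers are translates of $tP^\sigma$. If $\dim\sigma=q$, Fubini's theorem shows that its area is $t^{d-q}V_{d-q}(P^\sigma)S_\sigma(K)(\omega)$. Sum over all cones and compare powers of $t$.
\end{proof}

We shall use two theorems of McMullen. For the first, see \cite{mcmullen77} and \cite[Sections 6.2 and 6.3]{schneider}.

\begin{theorem}[McMullen]\label{M1}
Let $\Phi:\K^d\to\R$ be continuous and translation invariant. Suppose that
\begin{equation}\label{weak}
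\Phi(K)+\Phi(K\cap H)=\Phi(K\cap H^+)+\Phi(K\cap H^-)
\end{equation}
whenever a hyperplane $H$, bounding the closed halfspaces $H^\pm$, meets $K$. Then $\Phi(K)=\sum_{j=0}^d\Phi_j(K,\dots,K)$, where $\Phi_j:(\K^d)^j\to\R$ is continuous, symmetric, and Minkowski linear in each variable.
\end{theorem}

The second is the description of weights on simple polytopes \cite[Section 5]{mcmullen93}; see \cite{FS} for its toric counterpart. If $\tau$ is a facet of a cone $\sigma$, let $n_{\sigma,\tau}$ be the unit vector of $\lin\sigma\cap\tau^\perp$ on the side of $\sigma$.

\begin{theorem}[McMullen]\label{M2}
Let $\Sigma$ be the normal fan of a simple $d$-polytope and let $1\leq q\leq d$. Suppose that real numbers $w_\sigma$, indexed by the $q$-dimensional cones, satisfy the Minkowski relations
\begin{equation}\label{balance}
\sum_{\sigma\supset\tau}w_\sigma n_{\sigma,\tau}=0\qquad\text{for every cone $\tau$ of dimension }q-1.
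\end{equation}
Then $w$ is a linear combination of functions $\sigma\mapsto V_{d-q}(P^\sigma)$, where the $P$ are polytopes with normal fan $\Sigma$.
\end{theorem}

For an $n$-adapted fan, the polytopes with vertices in $\mathbb Q\La$ are dense among those with normal fan $\Sigma$. So the $P$ can then be taken to be lattice polytopes.

\subsection{Properties of the limit}

Throughout this subsection, $\Phi:\K^d\to\R$ is continuous and has an asymptotically unbiased local algorithm on $\K^d_+$ with window $C_n$. In particular $\Phi$ is translation invariant.

\begin{lemma}\label{poly}
$\Phi$ extends to a polynomial on $C^\infty(S^{d-1})$ that is continuous in the $C^2$ norm. If $\phi$ and $\psi$ have disjoint supports, then
\begin{equation}\label{additive}
\Phi(h)+\Phi(h+\phi+\psi)=\Phi(h+\phi)+\Phi(h+\psi).
\end{equation}
\end{lemma}

\begin{proof}
First let $h$, $h+\phi$, $h+\psi$, $h+\phi+\psi$ be the support functions of $K_0,K_1,K_2,K_3\in\K^d_+$. We claim that every point $x$ has a neighborhood in which either $K_0=K_1$ and $K_2=K_3$, or $K_0=K_2$ and $K_1=K_3$.

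The first alternative holds if $\langle x,\cdot\rangle<\min(h,h+\phi)$ on $\supp\phi$. The second holds under the corresponding condition for $\psi$. If both conditions fail, there are $u\in\supp\phi$, $v\in\supp\psi$, and a single index $i$ with $\langle x,u\rangle\geq h_{K_i}(u)$ and $\langle x,v\rangle\geq h_{K_i}(v)$. Here $v\neq-u$, since $K_i$ has positive width. The arc from $u$ to $v$ contains a point $w$ outside both supports. As $K_i$ is smooth, $h_{K_i}$ is strictly subadditive on independent vectors. Hence $\langle x,w\rangle>h_{K_i}(w)=h(w)$, and $x$ lies outside all four bodies. This proves the claim.

By compactness, for small $a$ every window meeting one of the bodies lies in such a neighborhood. Thus $G_a([S];K_0)+G_a([S];K_3)=G_a([S];K_1)+G_a([S];K_2)$, and \eqref{additive} follows in this case. It extends to any four support functions of this form by continuity. For this, average them over rotations close to the identity with a smooth density, and add a small constant.

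Next let $K\in\K^d_+$, and let $H=\{\ell=0\}$ meet its interior, where $\ell$ is affine. Take
\[
K_0=K,\quad K_1=K\cap\{\ell\leq\eps\},\quad K_2=K\cap\{\ell\geq-\eps\},\quad K_3=K_1\cap K_2.
\]
Then $h_{K_0}+h_{K_3}=h_{K_1}+h_{K_2}$. The functions $h_{K_1}-h_K$ and $h_{K_2}-h_K$ are supported in the disjoint sets $\{\ell\circ x_K\geq\eps\}$ and $\{\ell\circ x_K\leq-\eps\}$. Letting $\eps\to0$ in \eqref{additive} gives \eqref{weak}. Approximation from outside extends this to all $K\in\K^d$.

So Theorem \ref{M1} applies. The forms $\Phi_j$ extend multilinearly to differences of support functions. They are bounded in the $C^2$ norm, since $1+\phi$ is the support function of a body in $B(2)$ when $\|\phi\|_{C^2}$ is small. Finally, \eqref{additive} holds for $h+C$ in place of $h$ for all large constants $C$. Both sides are polynomials in $C$, so it holds for every smooth $h$.
\end{proof}

Let $\Sigma$ be $n$-adapted and let $\sigma\neq\{0\}$ be one of its cones. Put $E=\lin\sigma$ and let $\pi$ be the orthogonal projection onto $E$. For $K\in\K^d_+$ define the open set
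\[
U_\sigma(K)=E\setminus\{\pi x_K(u)\mid u\in S^{d-1}\setminus\st\sigma\}.
\]
Above each point of $\partial(K|E)$ lies exactly one point of $K$, and the two have the same normal. Hence $U_\sigma(K)\cap\partial(K|E)$ is the part of $\partial(K|E)$ with normals in $\sigma^\circ$.

\begin{lemma}\label{flow}
Let $\zeta:E\to\R^d$ be smooth with compact support in $U_\sigma(K)$, and suppose that the vector field $\pi\zeta$ on $E$ is divergence free. Then
\[
\phi(u)=\langle\zeta(\pi x_K(u)),u\rangle
\]
has support in $\st\sigma$, and $\Phi'(K;\phi)=0$.
\end{lemma}

\begin{proof}
The first claim follows from the definition of $U_\sigma(K)$. Let $K_t$ be the image of $K$ under the flow of $x\mapsto\zeta(\pi x)$. For small $t$ we have $K_t\in\K^d_+$. Its support function depends smoothly on $(t,u)$, with derivative $\phi$ at $t=0$.

The bodies $K_t$ and $K$ agree outside $\pi^{-1}(\supp\zeta)$. For small $t$, their normals near this set lie in $\st\sigma$. Let $u\in\sigma^\circ$. By \eqref{adapted} and Lemma \ref{local}, for small $a$,
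\[
G_a([S];K_t)-G_a([S];K)=G_a([S^u];K_t)-G_a([S^u];K).
\]
The flow preserves volume and maps each fiber of $\pi$ onto a fiber by a translation. By \eqref{adapted}, $S^u$ has a translate in $E^\perp$. So the right hand side vanishes, and $\Phi(K_t)=\Phi(K)$. Differentiate at $t=0$, using Lemma \ref{poly}.
\end{proof}

\subsection{The classification}

Say that $\Phi$ has \emph{type} $q$ if there is a fan $\Sigma$ such that $\Phi'(K;\phi)=0$ for all $K\in\K^d_+$ and all smooth $\phi$ vanishing on $\Sigma_q$. This condition persists when $\Sigma$ is refined. Every $\Phi$ has type $d$, and type $0$ means that $\Phi$ is constant.

\begin{proposition}\label{descent}
Let $\Phi$ be continuous, with an asymptotically unbiased local algorithm on $\K^d_+$, and of type $q\geq1$. Then $\Phi-\Psi$ has type $q-1$ for some $\Psi\in\A_q$.
\end{proposition}

\begin{proof}
We may take $\Sigma$ to be $n$-adapted. By polynomiality the type condition holds at every smooth $h$. So $\Phi(h)$ depends only on the restriction of $h$ to $\Sigma_q$. It follows that
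\begin{equation}\label{germ}
\Phi'(h;\phi)=\Phi'(\tilde h;\phi)\quad\text{if }h=\tilde h\text{ on }\Sigma_q\cap\omega\text{ for an open set }\omega\supseteq\supp\phi .
\end{equation}
Indeed, a cutoff splits $h-\tilde h$ into a function vanishing on $\Sigma_q$ and a function whose support is disjoint from that of $\phi$. The latter has no effect by \eqref{additive}.

\emph{Step 1: for each $q$-dimensional cone $\sigma$ there is a number $w_\sigma$ such that}
\begin{equation}\label{onestar}
\Phi'(K;\phi)=w_\sigma\int\phi\,dS_\sigma(K)\qquad\text{whenever }K\in\K^d_+\text{ and }\supp\phi\subseteq\st\sigma.
\end{equation}
Fix $K$. The left side depends only on $\phi|_{\sigma^\circ}$. We show that it vanishes when the integral does. This is clear for $q=1$.

For $q\geq2$, let $E=\lin\sigma$, and let $\Gamma=U_\sigma(K)\cap\partial(K|E)$, with outer normal $\nu$ and area form $dA$. This is a connected oriented manifold of dimension $q-1$. The top form $\phi(\nu)\,dA$ has compact support and integral zero. Hence it equals $d\alpha$ for a compactly supported $(q-2)$-form $\alpha$ on $\Gamma$. Extend $\alpha$ to a form on $E$ with compact support in $U_\sigma(K)$. Let $\zeta$ be the vector field on $E$ whose contraction with the volume form is $d\alpha$. It is divergence free and has normal component $\phi(\nu)$ on $\Gamma$. The function provided by Lemma \ref{flow} therefore agrees with $\phi$ on $\sigma^\circ$, and $\Phi'(K;\phi)=0$.

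This gives \eqref{onestar} with a factor $w_\sigma(K)$. By \eqref{germ}, the factor is determined by the restriction of $h_K$ to any non-empty relatively open subset of $\sigma^\circ\cap S^{d-1}$. For $q=1$ this is a single value, which a translation of $K$ can change at will. So $w_\sigma(K)$ is constant. For $q\geq2$, fix a smooth $\psi$ equal to $1$ near one point of $\sigma^\circ\cap S^{d-1}$ and to $0$ near another. If $h_L$ is $C^2$-close to $h_K$, then $\psi h_K+(1-\psi)h_L$ defines a body in $\K^d_+$, which has the same factor as both $K$ and $L$. Thus $w_\sigma(K)$ is locally constant on a convex cone, and hence constant.

\emph{Step 2: for every smooth $\phi$ vanishing on $\Sigma_{q-1}$,}
\begin{equation}\label{allstars}
\Phi'(K;\phi)=\sum_{\dim\sigma=q}w_\sigma\int\phi\,dS_\sigma(K).
\end{equation}
The open stars of the $q$-dimensional cones cover the complement of $\Sigma_{q-1}$. A partition of unity therefore gives \eqref{allstars} if $\phi$ vanishes near $\Sigma_{q-1}$.

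In general, choose a smooth convex $\lambda:\R\to\R$ with $\lambda(t)=|t|/2$ for $|t|\geq1/2$, and put $g^\pm_\eps=\eps\lambda(\phi/\eps\pm1)$. The function $\phi_\eps=g_\eps^+-g_\eps^-$ is bounded by $\eps$, and it equals $\phi$ where $|\phi|\leq\eps/2$. So \eqref{allstars} holds for $\phi-\phi_\eps$, and it remains to show that $\Phi'(K;\phi_\eps)\to0$.

The functions $g^\pm_\eps$ are non-negative. Since $\lambda''\geq0$ and $|\lambda'|\leq1/2$, their spherical Hessians are bounded below uniformly in $\eps$. Hence $C+g^\pm_\eps$ are support functions for a constant $C$ independent of $\eps$. Both converge uniformly to $C+|\phi|/2$. The function $L\mapsto\Phi'(K;h_L)=\sum_jj\Phi_j(K,\dots,K,L)$ extends continuously to $\K^d$. Thus $\Phi'(K;\phi_\eps)\to0$.

\emph{Step 3: the $w_\sigma$ satisfy \eqref{balance}.} For $q=1$, insert $\phi=\langle v,\cdot\rangle$ in \eqref{allstars} and use translation invariance.

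For $q\geq2$, let $\dim\tau=q-1$, let $\pi$ be the projection onto $\lin\tau$, and take $K=B(1)$. Choose a non-zero smooth $\gamma\geq0$ on $\lin\tau$, supported very near a unit vector $u_0\in\tau^\circ$. For $v\in\tau^\perp$, apply Lemma \ref{flow} to the cone $\tau$ and the shear $\zeta=\gamma v$. It gives $\Phi'(K;\phi)=0$ for
\[
\phi(u)=\gamma(\pi u)\langle v,u\rangle .
\]
This function is supported in $\st\tau$ and vanishes on $\tau$. So it vanishes on $\Sigma_{q-1}$, and \eqref{allstars} applies. Near $u_0$, each $q$-dimensional cone $\sigma\supset\tau$ agrees with $\lin\tau+[0,\infty)n_{\sigma,\tau}$, where $\langle v,u\rangle=\langle v,n_{\sigma,\tau}\rangle|u-\pi u|$. By rotational symmetry, $\int\phi\,dS_\sigma(K)=I\langle v,n_{\sigma,\tau}\rangle$ with the same $I>0$ for all these $\sigma$. The other cones contribute nothing. Since $v\in\tau^\perp$ was arbitrary, \eqref{balance} follows.

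By Theorem \ref{M2} and Lemma \ref{variation}, some $\Psi\in\A_q$ has the right hand side of \eqref{allstars} as its first variation. Then $\Phi-\Psi$ has type $q-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsmooth}]
Proposition \ref{construct} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Assume (i). Subtracting an element of $\A$ preserves (i), so we may apply Proposition \ref{descent} for $q=d,\dots,1$ in turn. What remains is a constant, and constants belong to $\A_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If $\Psi=\int p\,dS_q$ can be estimated, then $\Psi\in\A_q$ by Theorem \ref{mainsmooth} and homogeneity. As $q<d$, Lemma \ref{variation} shows that $\Psi'(B(1);\cdot)$ is a measure concentrated on a null set. On the other hand, the density of $S_q(K,\cdot)$ is the normalized $q$th elementary symmetric function of the radii of curvature. With $\Delta_S$ denoting the spherical Laplacian, this gives
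\[
\Psi'(B(1);\phi)=\frac{q}{d-1}\int_{S^{d-1}}\big(\Delta_Sp+(d-1)p\big)\phi\,d\Ha^{d-1}.
\]
Hence $\Delta_Sp+(d-1)p=0$, so $p$ is linear. Area measures have their centroid at the origin, and thus $\Psi=0$.

(ii) Average the representation in Theorem \ref{mainreg}(ii) over all rotations of $X$, or equivalently of the polytopes $P$. The first integrand in \eqref{M12} averages to a constant. The second averages to a rotation invariant linear function of $\II$, that is, to a multiple of $\tr\II$. So $\Phi$ is a linear combination of intrinsic volumes. By Theorem \ref{mainsmooth}, this combination belongs to $\A$, and hence so does each homogeneous term. Part (i) leaves only the terms of degrees $0$ and $d$. The converse is contained in Theorem \ref{mainreg}.
\end{proof}

\begin{example}
Continuity cannot be dropped from Theorem \ref{mainsmooth}. Let $\La=\Z^2$ and $S=\{0,e_1\}$. Suppose that $K\in\K^2_+$ has height $w$, and curvatures $\kappa_\pm$ at its top and bottom points. Integration over the horizontal chords gives
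\[
G_a([S];K)=V_2(K)-aw+\tfrac1{24}a^3(\kappa_++\kappa_-)+o(a^3).
\]
Thus $4a^{-3}([2S]-2[S]+[0])$ is asymptotically unbiased for $\kappa_++\kappa_-$ on $\K^2_+$. We do not classify such discontinuous limits.
\end{example}

\section{Local estimators on the class of polytopes}\label{polytopes}

On a simple polytope the mean counts are eventually polynomial in $a$, up to the factor $a^{-d}$, as in \cite{svane}. We show that the coefficients are too smooth to reproduce a mixed volume of degree at most $d-2$. The reduction of dimension by prisms also appears in \cite{kampf,svane}.

\begin{proof}[Proof of Theorem \ref{mainpol}]
Write $Q\in\mathcal P^d$ as $\{x\mid\langle x,u_i\rangle\leq t_i\text{ for all }i\}$, with one inequality for each facet. The set $\{x\mid x+aS\subseteq Q\}$ is obtained by replacing $t_i$ with $t_i-ah_S(u_i)$. Its volume is $V_d(Q)-aM_1(Q,\conv S)+o(a)$. So point counting and the first algorithm in \eqref{est12} estimate all of $\A_{d-1}\oplus\A_d$.

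Conversely, let $\Phi$ be continuous with an asymptotically unbiased algorithm on $\mathcal P^d$, with window $C_n$.

\emph{Step 1: $\Phi\in\A$.} If $Q$ is simple, its combinatorial type is stable under small changes of the $u_i$ and $t_i$. Its volume is then analytic in these parameters, and a homogeneous polynomial of degree $d$ in the $t_i$. For small $a$ we therefore have
\[
G_a([S];Q)=\sum_{j=0}^d(-a)^jT_j(Q,S),
\]
where $T_j(\cdot,S)$ is homogeneous of degree $d-j$. It is analytic in the parameters as long as no $u_i$ lies in a wall. By finite dimensionality, there are constants $\beta_{j,S}$ with $\Phi=\sum_{j,S}\beta_{j,S}T_j(\cdot,S)$ on simple polytopes.

Suppose that the normal fan of $Q$ refines the arrangement of walls. Then $Q+a\conv S$ is obtained by replacing $t_i$ with $t_i+ah_S(u_i)$, so $T_j(Q,S)=M_j(Q,\conv S)$. Such simple polytopes are dense in $\K^d$: add short segments normal to the walls and then move the facets slightly. By continuity, $\Phi=\sum_q\Psi_q$ with
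\[
\Psi_q=\sum_S\beta_{d-q,S}M_{d-q}(\cdot,\conv S)\in\A_q .
\]
Comparing degrees of homogeneity, we also find that
\begin{equation}\label{analytic}
\Psi_q(Q)=\sum_S\beta_{d-q,S}T_{d-q}(Q,S)\qquad\text{for every simple }Q.
\end{equation}

\emph{Step 2: $\Psi_0=0$.} Let $O$ be a component of the complement of the walls. Take independent $u_1,\dots,u_d\in O$ and put $u_0=-\sum_{i\geq1}u_i\in-O$. A simplex with these normals has volume $(\sum_{i\geq0}t_i)^d/(d!\,|\det(u_1,\dots,u_d)|)$. Each $h_S$ is linear on $O$ and on $-O$. So \eqref{analytic} shows that the constant $\Psi_0$ times $|\det(u_1,\dots,u_d)|$ is given by a single polynomial on $O^d$. The determinant takes both signs on $O^d$, and hence $\Psi_0=0$. This recovers the case $q=0$ of the results in \cite{svane}.

\emph{Step 3: $\Psi_q=0$ for $1\leq q\leq d-2$.} Suppose not, and write $\Psi_q=\sum_P\beta_PM_{d-q}(\cdot,P)$. Choose a fan refining the normal fans of these $P$. Since $\Psi_q$ is not constant, Lemma \ref{variation} gives a $q$-dimensional cone $\sigma$ with
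\[
w_\sigma=\sum_P\beta_PV_{d-q}(P^\sigma)\neq0.
\]
Choose orthonormal vectors $v_1,\dots,v_{q-1}$ whose orthogonal complement $W$ contains a unit vector $p\in\sigma^\circ$ and satisfies $W+\lin\sigma=\R^d$. These frames form a non-empty open set. So we may also require that no wall contains $W$ or any $v_i$. For $q=1$ we simply have $W=\R^d$. Put $k=\dim W=d-q+1\geq3$.

For a $k$-simplex $\Delta\subseteq W$, consider the simple polytope $Q=\Delta+\sum_i[0,s_iv_i]$. The volume $V_d(Q+tP)$ is affine in each $s_i>0$, and the coefficient of $s_1\cdots s_{q-1}$ is $V_k(\Delta+t(P|W))$. Hence the coefficient of $s_1\cdots s_{q-1}$ in $\Psi_q(Q)$ is
\[
F(\Delta)=\int h_\Delta\,d\mu,\qquad\mu=\sum_P\beta_PS^W_{k-1}(P|W,\cdot),
\]
where $S^W_{k-1}$ is the surface area measure within $W$. The signed measure $\mu$ has finite support. The projection $\sigma^\perp\to W$ is injective, and $\mu(\{p\})$ is its Jacobian times $w_\sigma$. Thus $\mu(\{p\})\neq0$. By \eqref{analytic}, $F$ is analytic in the vertices of $\Delta$ whenever no facet normal of $\Delta$ lies in a wall.

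Choose $\Delta$ with outer facet normals $u_0,\dots,u_k\in W$ satisfying
\[
u_0+\dots+u_k=0,\qquad p=2u_1+u_2+\dots+u_{k-1}.
\]
Then $p$ lies in the relative interior of the normal cone of an edge. The vector
\[
-p=2u_0+u_2+\dots+u_{k-1}+2u_k
\]
lies in the interior of the normal cone of a vertex. As $k\geq3$, no $u_i$ is parallel to $p$.

The linear automorphisms of $W$ fixing $p$ act transitively on $W\setminus\R p$ and preserve these relations. Apply a generic one to the $u_i$. Then no $u_i$ lies in a wall, and every atom of $\mu$ other than $p$ lies in the interior of the normal cone of a vertex. Those atoms contribute terms to $F$ that are locally linear in the vertices. The atom $p$ contributes
\[
\mu(\{p\})\max(\langle y_1,p\rangle,\langle y_2,p\rangle),
\]
where $y_1,y_2$ are the endpoints of the edge, and the two arguments are equal at $\Delta$. So $F$ is not differentiable at $\Delta$, which contradicts its analyticity.
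\end{proof}

\end{document}
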